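\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=Blue, citecolor=Green, linkcolor=BrickRed}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\x}{p_\#}

\title{A Parity Proof of the Tight Bound for Facial Distance Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unweighted undirected plane graph, and fix a face whose boundary walk has $k$ edges. The \emph{pattern} of a vertex $v$ records how the distance from $v$ changes along each edge of this walk. Fredslund-Hansen, Mozes and Weimann [arXiv'26] showed that only $O(k^2)$ distinct patterns occur, improving the $O(k^3)$ bound of Li and Parter [STOC'19]. We give a simpler proof. It consists of one application of the Jordan curve theorem and a parity argument of a few lines, and it needs no transformation of the graph.

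The same argument determines the maximum number of patterns exactly: it is $k^2-k+1$ for every $k\ge3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected unweighted undirected plane graph with distance function $d$. Fix a face $f$, and let $s_0,s_1,\dots,s_k=s_0$ be its facial walk, where $k\ge1$. The walk may repeat vertices and edges. The \emph{pattern} of a vertex $v$ is the sequence of the numbers $d(v,s_i)-d(v,s_{i-1})$ for $1\le i\le k-1$, and $\x$ is the number of distinct patterns in $G$.

Li and Parter \cite{LP19} introduced patterns and showed that $\x=O(k^3)$. Mozes, Wallheimer and Weimann \cite{MWW22} constructed graphs with $\Omega(k^2)$ patterns and conjectured a matching upper bound. Fredslund-Hansen, Mozes and Weimann \cite{FMW26} recently confirmed the conjecture, with a proof they attribute to OpenAI's GPT 5.6-Sol model. Theirs is the simplest earlier proof we know of. This note gives a shorter one.

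\medskip
\noindent
{\bf The Li--Parter proof.}
Once all edges are subdivided, patterns become vectors over $\{-1,1\}$. Planarity then rules out a \emph{forbidden configuration}: four coordinates on which one pattern reads $(1,-1,1,-1)$ and another reads $(-1,1,-1,1)$. So the patterns have VC-dimension at most three, and Sauer's lemma \cite{Sauer72} gives the cubic bound.

\medskip
\noindent
{\bf The trie proof.}
The proof in \cite{FMW26} makes the face simple, subdivides the edges, quotes the forbidden configuration from \cite{LP19}, and splits the patterns into two classes by their number of $1$'s. Each class is stored in a prefix trie, whose leaves are counted through its branching nodes. These nodes are mapped to the points of a rectangle, and the map is shown to be injective by extracting a forbidden configuration from any collision. The result is $\x\le 2k^2-2k+2$. As explained in \cite{FMW26}, the bound on each class also follows from a theorem of Leclerc and Zelevinsky \cite{LZ98} on weakly separated sets.

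\medskip
\noindent
{\bf The new proof.}
We draw the prefix sums of each pattern as a lattice path. All these paths are made from a common supply of $3k^2$ steps, and by planarity one path rises above another at most once. If there were more paths than steps, some nonempty set of paths would use every step an even number of times. Such a set has even size. But each member other than the lowest one rises above the lowest one exactly once, so these rises add up to an odd number of uses.

None of the reductions above is needed, and there is no trie and no injection. \Cref{sec:proof} gives the complete argument, including the part that uses planarity.

\medskip
\noindent
{\bf Related ideas.}
The planar ingredient (\cref{lem:once}) is a form of Li and Parter's observation, and we prove it by the familiar argument that additively weighted Voronoi cells are connected (see, e.g., \cite{Cab19}). The prefix sums of patterns are the normalized distance profiles of Le and Wulff-Nilsen \cite{LW24}. Zheng and Prigan \cite{ZP26} showed that two profiles cross at most once when ties are ignored, and \cref{lem:once} is a variant that also accounts for ties. Lattice paths already appear in \cite{FMW26}.

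In linear-algebraic terms, we show that the paths have linearly independent incidence vectors over $\mathbb{F}_2$, in the style of Berlekamp's Oddtown theorem \cite{Ber69}. For weakly separated sets of equal size, this independence is implicit in known unimodular triangulations of order polytopes and flow polytopes \cite{PPS10,DKK12,SSW17}. We use none of these results. Our contribution is the direct argument that counts the rises above a lowest path.

\medskip
\noindent
{\bf Implications.}
The quadratic bound is applied in \cite{FMW26} to metric compression, distance oracles, and distributed and centralized diameter computation, and our proof can be substituted in each case. (A faster centralized algorithm has since appeared in \cite{ZP26}.) In \cref{sec:exact} we count the steps more carefully and obtain $\x\le k^2-k+1$, together with graphs that attain this value.

\section{The Parity Proof}\label{sec:proof}

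We prove the main theorem of \cite{FMW26} in the following form.

\begin{theorem}\label{thm:main}
In a connected unweighted undirected plane graph, a face whose facial walk has $k\ge1$ edges gives rise to at most $3k^2$ patterns.
\end{theorem}

The \emph{profile} of a vertex $v$ is the function $h_v(i)=d(v,s_i)-d(v,s_0)$ on $\{0,\dots,k\}$. The pattern and the profile of a vertex determine each other, so we count distinct profiles. A profile starts at $0$, and its consecutive values differ by at most $1$.

\begin{definition}[Steps]
A \emph{step} is a triple of integers $(i,a,b)$ with $1\le i\le k$, $|a|\le i-1$ and $|b-a|\le1$. A profile $h$ \emph{uses} the $k$ steps $(i,h(i-1),h(i))$. A step $(i,a,b)$ \emph{rises above} a profile $g$ if $a\le g(i-1)$ and $b>g(i)$. See \cref{fig:rise}.
\end{definition}

There are $\sum_{i=1}^k3(2i-1)=3k^2$ steps. We first record the one fact about planarity that we need, and then prove the theorem.

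\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.75]
  \draw[step=1,black!20,very thin] (0,-2) grid (8,1);
  \foreach \i in {0,...,8} \node[below] at (\i,-2.1) {\footnotesize $\i$};
  \foreach \j in {-2,...,1} \node[left] at (-0.1,\j) {\footnotesize $\j$};
  \draw[thick,dashed] (0,-0.06)--(1,-1.06)--(2,-1.06)--(3,-2)--(4,-1)--(5,0)--(6,1)--(7,1)--(8,0);
  \draw[thick] (0,0)--(1,-1)--(2,-1)--(3,0)--(4,1)--(5,1)--(6,0)--(7,-1)--(8,0);
  \draw[line width=3pt,BrickRed] (2,-1)--(3,0);
  \node at (4.5,1.35) {$h$};
  \node at (6.5,1.35) {$g$};
\end{tikzpicture}
\caption{Two profiles drawn as lattice paths, with $k=8$. The bold step $(3,-1,0)$ is the only step of $h$ that rises above $g$.}
\label{fig:rise}
\end{figure}

\begin{lemma}\label{lem:once}
For any two profiles $h$ and $g$, at most one step used by $h$ rises above $g$.
\end{lemma}

\begin{proof}
Let $h=h_u$ and $g=h_v$, and put $\Delta(x)=d(u,x)-d(v,x)$. Color a vertex $x$ red if $\Delta(x)>\Delta(s_0)$, and blue otherwise. Thus $s_i$ is red exactly when $h(i)>g(i)$. Moving along a shortest path towards $v$ never decreases $\Delta$, since each edge lowers the distance to $v$ by one and the distance to $u$ by at most one. So every red vertex has a red path to $v$. Likewise, moving towards $u$ never increases $\Delta$, so every blue vertex has a blue path to $u$. Hence any two vertices of the same color are joined by a path of that color.

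Suppose that the $i$th and $j$th steps of $h$ both rise above $g$, where $i<j$. Then $s_{i-1},s_i,s_{j-1},s_j$ are blue, red, blue, red, and they occur in this order along the facial walk. On the sphere, $f$ is an open disk, so we can join these occurrences of $s_{i-1}$ and $s_{j-1}$, and those of $s_i$ and $s_j$, by two arcs through $f$ that cross exactly once. Close the first arc with a blue path and the second with a red path. The two closed curves cross once and are otherwise disjoint, contradicting the Jordan curve theorem.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Suppose that there are more than $3k^2$ profiles.

\medskip
\noindent\textbf{Part 1: find a set that uses every step evenly.}
For each set of profiles, list the steps that are used by an odd number of its members. There are more than $2^{3k^2}$ sets and at most $2^{3k^2}$ lists, so two different sets have the same list. Their symmetric difference $\cF$ is nonempty and uses every step an even number of times. Also $|\cF|$ is even, since each profile uses exactly one step with $i=1$.

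\medskip
\noindent\textbf{Part 2: count the rises above a lowest member.}
Choose $g\in\cF$ minimizing $\sum_i g(i)$. Every other $h\in\cF$ starts level with $g$ and exceeds it somewhere, so it uses a step that rises above $g$. By \cref{lem:once} it uses exactly one, while $g$ itself uses none. Hence the members of $\cF$ use the steps that rise above $g$ exactly $|\cF|-1$ times in total. This number is odd, although each of these steps is used an even number of times, a contradiction.
\end{proof}

\section{The Implication to the Exact Bound}\label{sec:exact}

The proof of \cref{thm:main} is complete. We now observe that it tracks more steps than it needs to, and that dropping the others gives the best possible bound.

\begin{theorem}[Exact number of patterns]\label{thm:exact}
In the setting of \cref{thm:main}, $\x\le k^2-k+1$. For every $k\ge3$, equality holds for some simple plane graph in which $f$ is bounded by a cycle of length $k$.
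\end{theorem}

\begin{proof}
Call a step \emph{relevant} if it is used by some profile and rises above some profile, and let $m$ be the number of relevant steps. Part~2 above needs only that $\cF$ is nonempty, has even size, and uses every relevant step an even number of times. These are $m+1$ parity conditions, so the pigeonhole argument of Part~1 supplies such a set whenever $\x>m+1$. Therefore $\x\le m+1$.

Let $(i,a,b)$ be a relevant step that rises above $g$. Then $b\ge g(i)+1\ge g(i-1)\ge a$, so $b-a\in\{0,1\}$. Since $s_k=s_0$, every profile ends at $0$, so its value at $i$ is at most $k-i$ in absolute value. This gives $-(k-i)\le g(i)<b\le k-i$. Thus, for a fixed $i$, there are at most $2i-1$ choices for $a$ and at most $2k-2i$ choices for $b$, and either choice leaves at most two options for the other. Hence
\[
 m\le 2\sum_{i=1}^{k}\min\{2i-1,\;2k-2i\}=2\bigl(0+1+\dots+(k-1)\bigr)=k^2-k .
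\]
For the first equality, note that the $k$ minima are distinct, and that each lies in $\{0,\dots,k-1\}$ because its two arguments are nonnegative and sum to $2k-1$.

For the lower bound, take vertices $(t,j)$ with $0\le t\le k-1$ and $j\in\mathbb{Z}_k$. Let the vertices $s_j=(0,j)$ form a cycle, and for $t\ge1$ join $(t,j)$ to $(t-1,j)$ and $(t-1,j+1)$. Place $(t,j)$ at radius $t+1$ and angle $2\pi(j+t/2)/k$. The edges between two consecutive circles form a zigzag, so this is a plane graph. Let $f$ be its central face.

An edge changes $t$ by at most one. So the distance from $(t,j)$ to $s_i$ is at least $t$, with equality exactly when $s_i$ can be reached by decreasing $t$ on every edge. The vertices of $f$ nearest to $(t,j)$ are therefore $s_j,s_{j+1},\dots,s_{j+t}$, with indices modulo $k$. These sets range over all $k(k-1)$ nonempty proper cyclic intervals and the whole cycle. The pattern of a vertex determines which vertices of $f$ are nearest to it, so $\x\ge k(k-1)+1$.
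\end{proof}

\paragraph{Binary vectors.}
The parity argument also reproves the combinatorial bound behind the trie proof \cite[Lemma~1]{FMW26}: a family of vectors in $\{-1,1\}^n$ that have $r$ entries equal to $1$ and avoid the forbidden configuration has at most $r(n-r)+1$ members. Use the prefix sums as profiles. The difference $h-g$ of two profiles is always even, and it is $0$ at both ends. If $h$ rose above $g$ twice, then $h-g$ would increase, decrease, increase and decrease, which is a forbidden configuration. So the conclusion of \cref{lem:once} holds. A relevant step is an up-step from a point at which another profile steps down. It is determined by the numbers of $1$'s and $-1$'s that precede it, and these are less than $r$ and $n-r$, respectively. Hence $m\le r(n-r)$, and the family has at most $m+1$ members as before.

\begin{thebibliography}{99}

\bibitem{Ber69}
E.~R. Berlekamp.
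\newblock On subsets with intersections of even cardinality.
\newblock {\em Canadian Mathematical Bulletin}, 12:471--474, 1969.

\bibitem{Cab19}
S.~Cabello.
\newblock Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs.
\newblock {\em ACM Transactions on Algorithms}, 15(2), 2019.

\bibitem{DKK12}
V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy.
\newblock Coherent fans in the space of flows in framed graphs.
\newblock In {\em FPSAC}, 2012.

\bibitem{FMW26}
V.~Fredslund-Hansen, S.~Mozes, and O.~Weimann.
\newblock A tight bound for facial distance patterns in planar graphs.
\newblock arXiv:2608.07187, 2026.

\bibitem{LW24}
H.~Le and C.~Wulff-Nilsen.
\newblock {VC} set systems in minor-free (di)graphs and applications.
\newblock In {\em SODA}, 2024.

\bibitem{LZ98}
B.~Leclerc and A.~Zelevinsky.
\newblock Quasicommuting families of quantum {P}l\"ucker coordinates.
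\newblock {\em American Mathematical Society Translations, Series 2}, 181:85--108, 1998.

\bibitem{LP19}
J.~Li and M.~Parter.
\newblock Planar diameter via metric compression.
\newblock In {\em STOC}, pages 152--163, 2019.

\bibitem{MWW22}
S.~Mozes, N.~Wallheimer, and O.~Weimann.
\newblock Improved compression of the {O}kamura--{S}eymour metric.
\newblock In {\em ISAAC}, pages 27:1--27:19, 2022.

\bibitem{PPS10}
T.~K. Petersen, P.~Pylyavskyy, and D.~E. Speyer.
\newblock A non-crossing standard monomial theory.
\newblock {\em Journal of Algebra}, 324:951--969, 2010.

\bibitem{SSW17}
F.~Santos, C.~Stump, and V.~Welker.
\newblock Noncrossing sets and a {G}ra{\ss}mann associahedron.
\newblock {\em Forum of Mathematics, Sigma}, 5, 2017. arXiv:1403.8133.

\bibitem{Sauer72}
N.~Sauer.
\newblock On the density of families of sets.
\newblock {\em Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

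\bibitem{ZP26}
D.~W. Zheng and D.~Prigan.
\newblock Faster planar diameter using pseudoline envelopes.
\newblock arXiv:2611.05019, 2026.

\end{thebibliography}
\end{document}
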